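\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref,enumerate}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\bL{{\mathbb L}}
\def\proj{{\mathbb P}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\setminus{\smallsetminus}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
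\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Infinitesimal invariants and products of divisors on a very general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(C\) be a very general complex curve of genus \(g\geq 2n\). We prove that a product of \(n\) rational divisor classes is rationally equivalent to a cycle on the diagonals of \(C^n\) if and only if, for some \(k\), there are \(k\) of the classes supported on \(k-1\) common points. For \(g\geq 2m(n+2)\), we show that all relations of degree \(n\) among \(m\) divisor classes, modulo the diagonals, come from identities between cycles. The main step constructs the support of a divisor class from its infinitesimal invariant. The nonvanishing theorem of Green and Griffiths and Voisin's theorem on genus \(4\) Jacobians are special cases.
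\end{abstract}

\maketitle

\section{Introduction}
Since Mumford's work \cite{Mum}, the main way of showing that a \(0\)-cycle with trivial Albanese class is nonzero has been to put it in a family and differentiate. The infinitesimal invariants of Griffiths \cite{Gri}, extended to higher codimension by Voisin \cite{Voi94}, turn this into a computation in linear algebra. They give necessary conditions for a cycle to vanish. These conditions are usually far from sufficient, because a degenerate invariant does not by itself provide a rational equivalence.

In this article we study a situation in which it does. On powers of a very general curve, we show that the degeneracy of an infinitesimal invariant produces points on the curve, and that these points account for the vanishing of the cycle. We obtain in this way a classification of relations.

\subsection{Products of divisors modulo the diagonals}
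Throughout, \(C\) is a smooth projective complex curve of genus \(g\). We call it \emph{very general} if its moduli point lies in no proper closed subvariety of \(\cM_g\) defined over \(\overline{\Q}\). Chow groups and the group of divisors \(\Div(C)\) have rational coefficients, and a subscript \(\C\) denotes complexification.

The group \(\CH_0(C^n)\) is spanned by the exterior products \(e_1\times\dots\times e_n\) of classes \(e_i\in\CH_0(C)\). Let \(\Conf_n(C)\subset C^n\) be the complement of the diagonals \(\{x_i=x_j\}\). By the localization sequence, \(\CH_0(\Conf_n(C))\) is the quotient of \(\CH_0(C^n)\) by the cycles supported on the diagonals. Our object of study is the kernel of the surjection
\begin{equation}\label{eq_product}
\CH_0(C)^{\otimes n}\longrightarrow \CH_0(\Conf_n(C)).
\end{equation}

For a finite set \(S\subset C\), let \(\langle S\rangle\subset\CH_0(C)\) be the span of its points. We say that the classes in \(\langle S\rangle\) are \emph{supported on} \(S\). If \(k\) of the classes \(e_i\) are supported on one set of \(k-1\) points, then \(e_1\otimes\dots\otimes e_n\) is in the kernel of \eqref{eq_product}, by the pigeonhole principle.

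\subsection{Main results}
Let \(\Delta\colon C\to C\times C\) be the diagonal and \(K\) the canonical class. We start from two known results.

\begin{theorem}\label{thm_known}
Let \(C\) be very general.
\begin{enumerate}[\rm (i)]
\item {\rm (Green--Griffiths \cite{GG})} If \(g\geq4\), the cycle \(\Gamma_{GG}\coloneqq K\times K-(2g-2)\Delta_*K\) is nonzero in \(\CH_0(C\times C)\).
\item {\rm (Voisin \cite[Theorem 1.2(ii)]{Voi26})} If \(g=4\) and \(D\in\CH_0(C)\) is a nonzero class of degree \(0\), then \(D\times D\neq0\) in \(\CH_0(C\times C)\).
\end{enumerate}
\end{theorem}

Yin \cite{Yin} proved (i) in all characteristics. In genus \(4\), Verni \cite{Ver} derived it from the fact that \(\Gamma_{GG}\) is proportional to the square of the Griffiths--Pirola divisor. The nonvanishing of a tautological \(0\)-cycle on \(C^n\), for \(g\geq 2n\), was recently obtained in \cite{NZ}. For products of \(0\)-cycles with independent fields of definition, see Kerr \cite{Ker}.

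Our first main result says that the pigeonhole principle is the only reason for a product to vanish.

\begin{theorem}\label{thm_hall}
Let \(n\geq2\), let \(C\) be very general of genus \(g\geq 2n\), and let \(e_1,\dots,e_n\in\CH_0(C)\). Then
\[e_1\times\dots\times e_n=0\quad\text{in }\CH_0(\Conf_n(C))\]
if and only if there are sets \(J\subset\{1,\dots,n\}\) and \(S\subset C\) with \(|S|<|J|\) and \(e_i\in\langle S\rangle\) for all \(i\in J\).

In particular, \(e^{\times n}=0\) if and only if \(e\) is a combination of at most \(n-1\) points.
\end{theorem}

Nothing is assumed about the degrees of the \(e_i\) or their fields of definition. The case \(n=2\), \(e_1=e_2\) already characterizes the points of \(C\) among all divisor classes.

\begin{corollary}\label{cor_points}
Let \(C\) be very general of genus \(g\geq4\) and let \(e\in\CH_0(C)\) be nonzero. Then \(e\times e\in\Delta_*\CH_0(C)\) if and only if \(e\) is a multiple of the class of a point, and \(e\times e=\Delta_*e\) if and only if \(e\) is the class of a point.
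\end{corollary}

For \(e=K\) this gives Theorem \ref{thm_known}(i). For \(e\) of degree \(0\) it gives Theorem \ref{thm_known}(ii), in all genera \(g\geq 4\), as anticipated in \cite[Remark 1.4]{Voi26}.

We then pass from a single product to arbitrary sums of products. Note that \(\Div(C)^{\otimes n}\) is the group of \(0\)-cycles on \(C^n\), before any equivalence relation is imposed.

\begin{theorem}\label{thm_lift}
Let \(n\geq 2\), let \(C\) be very general of genus \(g\geq 2m(n+2)\), and let \(M\subset\CH_0(C)\) be a subspace of dimension \(m\geq1\). There is a linear choice of representatives \(\sigma\colon M\to\Div(C)\) with the following property: a tensor \(t\in M^{\otimes n}\) vanishes in \(\CH_0(\Conf_n(C))\) if and only if the cycle \(\sigma^{\otimes n}(t)\) is supported on the diagonals.
\end{theorem}

In this range, rational equivalence on \(C^n\) therefore adds nothing, modulo the diagonals, to linear equivalence on \(C\). On the surface \(C\times C\) we can keep track of the diagonal term too.

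\begin{corollary}\label{cor_surface}
Let \(C\) be very general of genus \(g\geq16r\), and suppose that
\[e_1\times e_1'+\dots+e_r\times e_r'=\Delta_*e\quad\text{in }\CH_0(C\times C).\]
Then there are points \(p_1,\dots,p_r\) and rational numbers \(a_1,\dots,a_r\) such that \(e=\sum a_i[p_i]\) and \(\sum e_i\otimes e_i'=\sum a_i[p_i]\otimes[p_i]\) in \(\CH_0(C)^{\otimes2}\). In particular, \(\Gamma_{GG}\) is not a sum of fewer than \(\lfloor g/16\rfloor\) exterior products.
\end{corollary}

For \(n=2\), the bound in Theorem \ref{thm_hall} is sharp, and the one in Theorem \ref{thm_lift} is sharp up to a constant factor (Remark \ref{rmk_sharp}). For \(n\geq3\) we do not know the optimal bounds, and we do not describe the relations among cycles which lie on the diagonals. Some genericity assumption is needed: Theorem \ref{thm_hall} fails for hyperelliptic curves, and the Bloch--Beilinson conjectures predict that it fails for every curve defined over \(\overline\Q\).

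Both theorems follow from Theorem \ref{thm_support}: if the infinitesimal invariant of a divisor has small rank \(s\) on Schiffer variations, then the divisor is linearly equivalent to a combination of \(s\) points. To prove this, we build from the invariant a meromorphic \(1\)-form whose residues agree with the divisor away from \(s\) points, and whose periods depend on fewer than \(2g\) parameters. The Ax--Schanuel theorem then shows that its residue divisor is linearly equivalent to zero.

Testing infinitesimal invariants on Schiffer variations is a classical idea, see \cite{CP,GG}. Fassina and Pirola \cite{FP} use it to relate the rank of a normal function to the minimal support of a representing divisor. Ax--Schanuel was brought into this subject by Voisin \cite{Voi26}, who uses \cite{BCFN}, by an argument she credits to Baldi, to show that certain normal functions are torsion. We use the version for mixed variations due to Bakker and Tsimerman \cite{BT}.

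\section{Relations in \texorpdfstring{\(\CH_0(C\times C)\)}{CH0(CxC)}}\label{sec_surface}
In this section we deduce the corollaries from the main theorems and discuss the bounds on the genus.

\begin{lemma}\label{lem_K}
If \(C\) is very general of genus \(g\geq 2\) and \(K\in\langle S\rangle\), then \(|S|\geq g-1\).
\end{lemma}
\begin{proof}
For some \(k\geq1\), the curve has a meromorphic \(k\)-differential with at most \(|S|\) zeros and poles. The corresponding stratum is defined over \(\Q\) and has dimension at most \(2g-1+|S|\) by \cite[Theorem 1.1]{BCGGM}. It is invariant under scaling and dominates \(\cM_g\), so \(3g-3\leq 2g-2+|S|\).
\end{proof}

Together with Theorem \ref{thm_hall}, this shows that \(K^{\times n}\neq0\) in \(\CH_0(\Conf_n(C))\) for \(g\geq2n\).

\begin{proof}[Proof of Corollary \ref{cor_points}]
The first equivalence is Theorem \ref{thm_hall} for \(n=2\). If \(e\times e=\Delta_*e\), we thus have \(e=a[p]\) with \(a\neq0\), and taking degrees gives \(a^2=a\). The converse is clear.
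\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_surface}]
Apply Theorem \ref{thm_lift} to the span of the \(e_i\) and \(e_i'\), and to \(t=\sum e_i\otimes e_i'\). We get \(\sigma^{\otimes2}(t)=\sum_p a_p\,p\otimes p\). This tensor has rank at most \(r\), so at most \(r\) of the \(a_p\) are nonzero. Passing to classes gives the formula for \(t\). It also gives \(\Delta_*e=\Delta_*\sum a_p[p]\), and we push forward by \(\pr_1\). The last assertion follows from Lemma \ref{lem_K}.
\end{proof}

\begin{remark}\label{rmk_sharp}
Faber and Pandharipande showed that \(\Gamma_{GG}=0\) in genus \(3\) (see \cite{Yin}). By Lemma \ref{lem_K}, Theorem \ref{thm_hall} is therefore false for \((g,n)=(3,2)\).

Now let \(g\geq4\). Two general fibers of a pencil of minimal degree give at most \(g+3\) points \(p_i\) which are linearly dependent in \(\CH_0(C)\). Let \(M\) be their span, of dimension at most \(g+2\). If \(\sigma\) were as in Theorem \ref{thm_lift} for \(n=2\), each \(\sigma[p_i]\otimes\sigma[p_i]\) would lie on the diagonal, so \(\sigma[p_i]\) would be a point. This point is \(p_i\) by Lemma \ref{lem_unique} below, which contradicts the linearity of \(\sigma\).
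\end{remark}

\begin{remark}
Let \(g=4\) and let \(D_1,D_2\) be the two trigonal classes, so that \(D_1+D_2=K\). The two trigonal correspondences are disjoint curves in \(C\times C\), of classes \(\pr_1^*D_i+\pr_2^*D_i-\Delta\). Hence \(D_1\times D_2+D_2\times D_1=0\) in \(\CH_0(\Conf_2(C))\). This is the relation between \(\Gamma_{GG}\) and the square of \(D_1-D_2\) used in \cite{Ver}. It does not lift as in Theorem \ref{thm_lift}, since \(K\) is not supported on two points. Corollary \ref{cor_surface} shows that it has no analogue of bounded length in large genus.
\end{remark}

\section{Infinitesimal invariants along Schiffer variations}\label{sec_invariants}
From now on \(C\) is very general of genus \(g\geq4\), and we set
\[V\coloneqq H^0(K_C),\qquad N\coloneqq\lfloor g/2\rfloor.\]
The gonality of \(C\) is \(\lfloor (g+3)/2\rfloor>N\) (see \cite{ACGH}). By Riemann--Roch,
\begin{equation}\label{eq_gonality}
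h^0(K_C-D)=g-\deg D\quad\text{for every effective divisor \(D\) of degree at most \(N\).}
\end{equation}

\subsection{Infinitesimal invariants}
We will have to differentiate auxiliary data whose field of definition is not known in advance. For this reason we use the complex vector space \(\Der\) of all derivations of the field \(\C\), in place of the tangent space to the base of a family.

A \emph{lift} of \(\partial\in\Der\) is a derivation \(\theta\) of \(\C(C)\) which extends \(\partial\). Lifts exist, and they form a torsor under the rational vector fields. If \(z\in\C(C)\) is a uniformizer at \(x\), then \(\theta\) acts on Laurent expansions by
\begin{equation}\label{eq_laurent}
\theta\Big(\sum c_lz^l\Big)=\sum\partial(c_l)z^l+\theta(z)\sum lc_lz^{l-1}.
\end{equation}
Indeed, both sides are derivations \(\C(C)\to\C((z))\) which agree on \(\C(z)\). It follows that
\[\theta_x\coloneqq\theta(z)\frac{d}{dz}\quad\text{modulo vector fields vanishing at }x\]
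does not depend on \(z\). For all but finitely many \(x\) it has no pole, and is then a tangent vector at \(x\).

The polar parts of the \(\theta_x\) define the Kodaira--Spencer class \(\kappa(\partial)\in H^1(T_C)\). The map \(\kappa\) is surjective, because the moduli point of \(C\) lies over the generic point of \(\cM_{g,\overline\Q}\). We fix a decomposition
\[\Der=T\oplus\Der_0,\qquad \Der_0\coloneqq\Ker\kappa.\]

Let \(\cQ\) be the space of meromorphic quadratic differentials with at most simple poles. We define a bilinear pairing
\[\langle\partial,Q\rangle\coloneqq\sum_{x\in C}\Res_x(\theta_xQ),\qquad\partial\in\Der,\quad Q\in\cQ.\]
By the residue theorem it is independent of the lift \(\theta\). For \(Q\) holomorphic it is the Serre duality pairing with \(\kappa(\partial)\), so it is perfect on \(T\times H^0(2K_C)\). Consequently, for every point \(p\) and cotangent vector \(\alpha=c\,dz\) at \(p\), there is a unique
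\[Q_\alpha\in H^0(2K_C+p)\quad\text{with polar part }c\,\frac{dz^2}{z}\quad\text{and}\quad\langle T,Q_\alpha\rangle=0.\]
For \(E=\sum a_p\,p\in\Div(C)_\C\) and \(\omega\in V\) we put
\[Q_E(\omega)\coloneqq\sum_p a_p\,Q_{\omega(p)}\in\cQ.\]

Let \(Z\) be a reduced effective divisor, and set
\[V_Z\coloneqq H^0(K_C-Z),\qquad I_Z\coloneqq H^0(2K_{C|Z})\oplus\Der_0^*.\]
An element \(Q\in\cQ\) with no pole on \(Z\) has an image \(\rho_Z(Q)\coloneqq(Q_{|Z},\langle\,\cdot\,,Q\rangle)\) in \(I_Z\). If \(E\) is disjoint from \(Z\), its \emph{infinitesimal invariant along \(Z\)} is the linear map
\[\delta_ZE\colon V_Z\to I_Z,\qquad\omega\mapsto\rho_Z(Q_E(\omega)).\]
This is a version of Griffiths' invariant for divisors of any degree. The first component measures the motion of \(E\) under the Schiffer variations at the points of \(Z\), and the second its motion under deformations which fix \(C\).

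\subsection{Higher infinitesimal invariants}
For a \(0\)-cycle \(\gamma=\sum_x c_x\,(x_1,\dots,x_n)\) on \((C\setminus Z)^n\) and \(\omega_1,\dots,\omega_n\in V_Z\), we set
\[\delta_Z\gamma(\omega_1,\dots,\omega_n)\coloneqq\sum_x c_x\,\delta_Zx_1(\omega_1)\wedge\dots\wedge\delta_Zx_n(\omega_n)\in\wedge^nI_Z.\]
The next statement is a form of Mumford's theorem \cite{Mum}. We prove it because we need to control the diagonals.

\begin{proposition}\label{prop_mumford}
If \(\gamma\) vanishes in \(\CH_0(\Conf_n(C))_\C\), then \(\delta_Z\gamma=0\). In particular, \(\delta_ZE\) only depends on the class of \(E\) in \(\CH_0(C)_\C\).
\end{proposition}
\begin{proof}
A pair \((\xi,\partial^0)\in H^0(T_C(Z)_{|Z})\oplus\Der_0\) defines a linear form \(\lambda\) on \(I_Z\) such that
\[\lambda(\rho_Z(Q))=\langle\partial^0,Q\rangle-\sum_{q\in Z}\Res_q(\xi Q).\]
These forms separate the points of \(I_Z\). It is thus enough to evaluate \(\delta_Z\gamma\) on \(n\) of them, say \(\lambda_i=(\xi_i,\partial_i^0)\). Choose \(\partial_i\in\partial_i^0+T\) such that \(\kappa(\partial_i)\) is the class of \(\xi_i\). Then \(\partial_i\) has a lift \(\theta_i\) whose polar parts are exactly \(\xi_i\). Since \(\langle\partial_i,Q_\alpha\rangle=\langle\partial^0_i,Q_\alpha\rangle\), we get
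\begin{equation}\label{eq_velocity}
\lambda_i(\delta_Zp(\omega))=\omega(\theta_{i,p})\qquad\text{for }p\notin Z,\ \omega\in V_Z.
\end{equation}

For a smooth complex variety \(X\), push out the sequence
\[0\to\Omega_{\C/\Q}\otimes\cO_X\to\Omega_{X/\Q}\to\Omega_{X/\C}\to0\]
along \((\partial_1,\dots,\partial_n)\colon\Omega_{\C/\Q}\to\C^n\). This gives an extension \(\cE_X\) of \(\Omega_{X/\C}\) by a trivial bundle with basis \(\varepsilon_1,\dots,\varepsilon_n\), and it is functorial in \(X\). Each \(\theta_i\) defines a rational linear form on \(\cE_C\), with \(du\mapsto\theta_i(u)\) and \(\varepsilon_j\mapsto\delta_{ij}\). A form \(\omega\in V_Z\) has a unique rational lift \(\widetilde\omega\) to \(\cE_C\) which is killed by all the \(\theta_i\). If \(z\) is a uniformizer at a point \(p\) and \(\omega=u\,dz\), then
\[\widetilde\omega=u\Big(dz-\sum_i\theta_i(z)\varepsilon_i\Big).\]
This is regular at \(p\), since \(\omega\) vanishes on \(Z\). Put \(a=1\) if \(p\in Z\) and \(a=0\) otherwise. The pullback of \(\widetilde\omega\) to the point \(p\) is
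\begin{equation}\label{eq_pullback}
p^*\widetilde\omega=-(z^{-a}u)(p)\sum_i\big(z^a\theta_i(z)\big)(p)\,\varepsilon_i .
\end{equation}

Let \(\eta\coloneqq\pr_1^*\widetilde\omega_1\wedge\dots\wedge\pr_n^*\widetilde\omega_n\in H^0(\wedge^n\cE_{C^n})\). For \(x\in C^n\), write \(x^*\eta=\varphi(x)\,\varepsilon_1\wedge\dots\wedge\varepsilon_n\), and extend \(\varphi\) linearly to \(0\)-cycles. By \eqref{eq_velocity} and \eqref{eq_pullback}, the number we have to compute is \((-1)^n\varphi(\gamma)\).

For fixed \(p\), the vectors \eqref{eq_pullback} are proportional as \(\omega\) varies. Hence \(\varphi\) vanishes at every point of the diagonals. Next, let \(\nu\colon\Gamma\to C^n\) be a morphism from a smooth projective curve and let \(h\in\C(\Gamma)^*\). Then \(\frac{dh}{h}\wedge\nu^*\eta\) is a rational section of \(\wedge^{n+1}\cE_\Gamma\simeq K_\Gamma\), with residue \(\ord_y(h)\,\varphi(\nu(y))\) at each \(y\in\Gamma\). The residue theorem gives \(\varphi(\nu_*\operatorname{div}h)=0\). Thus \(\varphi\) factors through \(\CH_0(\Conf_n(C))_\C\).
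\end{proof}

\subsection{Divisors with small support}
For \(p\notin Z\), let \(L_p\subset I_Z\) be the space of all \(\rho_Z(Q_\alpha)\), with \(\alpha\) a cotangent vector at \(p\). Put \(L_S\coloneqq\sum_{p\in S}L_p\). We say that a reduced divisor \(Z\) of degree \(N\) is \emph{adapted} to a set \(\Sigma\subset C\) if it is disjoint from \(\Sigma\) and, for each \(S\subset\Sigma\) with \(|S|\leq N\),
\begin{enumerate}[(a)]
\item the evaluation map \(V_Z\to H^0(K_{C|S})\) is surjective;
\item \(\dim L_S=|S|\).
\end{enumerate}
In this case, if \(E\in\Div(C)_\C\) is supported on at most \(N\) points of \(\Sigma\), then
\begin{equation}\label{eq_image}
\im\delta_ZE=L_{\Supp E}.
\end{equation}

\begin{lemma}\label{lem_adapted}
If \(\Sigma\) is finite, a general \(Z\in C^N\) is adapted to \(\Sigma\). If \(\Sigma\) is countable, this holds outside a countable union of proper closed subsets of \(C^N\).
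\end{lemma}
\begin{proof}
Fix \(S\). By \eqref{eq_gonality} we have \(h^0(K_C-S)=g-|S|\geq N\). Thus \(h^0(K_C-S-Z)=g-|S|-N\) for general \(Z\), which gives (a). The \(Q_\alpha\) attached to the points of \(S\) span a space of dimension \(|S|\), because their poles are distinct. This space injects into \(H^0(2K_{C|Z})\) for general \(Z\), which gives (b).
\end{proof}

\begin{lemma}\label{lem_unique}
Any \(N\) distinct points of \(C\) are linearly independent in \(\CH_0(C)\). A class in \(\CH_0(C)\) has at most one representative supported on fewer than \(N\) points.
\end{lemma}
\begin{proof}
The first statement follows from Proposition \ref{prop_mumford}, \eqref{eq_image} and (b). If \(E,E'\) are two representatives as in the second, choose \(Z\) adapted to the union of their supports. Then \(L_{\Supp E}=L_{\Supp E'}\). Since any \(N\) of the lines \(L_p\) are independent, the supports are equal, and the first statement gives \(E=E'\).
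\end{proof}

\section{The first invariant \texorpdfstring{\(\delta_ZE\)}{}}\label{sec_first}
By \eqref{eq_image}, a combination of \(s\leq N\) points has an invariant of rank \(s\). In this section we prove the converse. We allow complex coefficients, which will be needed in Section \ref{sec_lift}.

\begin{theorem}\label{thm_support}
Let \(E\in\Div(C)_\C\), and let \(\tau\) be the transcendence degree over \(\Q\) of the field generated by its coefficients. Let \(s,d\) be nonnegative integers with
\[s<d,\qquad s+d<g,\qquad 2s+\tau<g.\]
If \(\rk\delta_ZE\leq s\) for general \(Z\in C^d\), then \(E\) has the same class in \(\CH_0(C)_\C\) as a divisor supported on at most \(s\) points.
\end{theorem}

\subsection{Periods of meromorphic forms}
Let \(f\) be a meromorphic \(1\)-form on \(C\), with poles of any order, and let \(\Res f\coloneqq\sum_x\Res_x(f)\,x\in\Div(C)_\C\). A lift \(\theta\) of \(\partial\) acts on meromorphic forms by \(\Lie_\theta(u\,dv)=\theta(u)\,dv+u\,d(\theta v)\). If \(f=\sum f_lz^l\,dz\) near \(x\), formula \eqref{eq_laurent} gives
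\begin{equation}\label{eq_lie}
\Lie_\theta f=\sum\partial(f_l)z^l\,dz+d\Big(\theta(z)\sum f_lz^l\Big).
\end{equation}
Suppose that \(\partial\) kills the residues of \(f\). Then \(\Lie_\theta f\) has no residues, so it has a class
\[\nabla_\partial f\in H^1(C,\C).\]
This is the derivative of the class of \(f\) for the Gauss--Manin connection (see \cite{KO}). We normalize the cup product of a form without residues \(\beta\) with \(\omega\in V\) as \((\beta,\omega)=\sum_x\Res_x(\omega\int\beta)\), where \(\int\beta\) is a local primitive.

\begin{lemma}\label{lem_cup}
If \(\partial\) kills the residues of \(f\), and \(\omega\in V\) is such that \(f\omega\in\cQ\), then \((\nabla_\partial f,\omega)=\langle\partial,f\omega\rangle\).
\end{lemma}
\begin{proof}
The first term of \eqref{eq_lie} has a formal primitive of order at least \(\ord_x(f)+1\). The product of this primitive with \(\omega\) has no pole, as \(\ord_x(f\omega)\geq-1\). The second term contributes \(\Res_x(\theta_xf\omega)\).
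\end{proof}

We now recall two results on an admissible graded-polarizable integral variation of mixed Hodge structures \(\bL\) on a smooth connected complex variety \(B\). Fix \(b\in B\) and let \(G\) be the \emph{algebraic monodromy group}, that is, the identity component of the Zariski closure of the monodromy.

\begin{enumerate}[(A)]
\item (Andr\'e \cite{And}; see \cite[Theorem 2.6]{BT}.) If \(b\) is Hodge generic, \(G\) is a normal subgroup of the Mumford--Tate group of \(\bL_b\).
\item (Bakker--Tsimerman \cite[Theorem 1.3 and Corollary 2.9]{BT}.) Assume that the Zariski closure of the monodromy is connected. In the algebraic bundle of isomorphisms \(\bL_{b',\C}\to\bL_{b,\C}\), \(b'\in B\), let \(\mathcal F\) be the leaf consisting of the parallel transports. Its Zariski closure \(\Omega\) is a \(G_\C\)-torsor over \(B\). If \(X\subset\Omega\) is an algebraic subvariety and \(\Lambda\) is a component of \(X\cap\mathcal F\) with
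\[\dim X-\dim\Lambda<\dim G,\]
then the image of \(\Lambda\) in \(B\) lies in a subvariety whose algebraic monodromy group is strictly smaller than \(G\).
\end{enumerate}

\begin{proposition}\label{prop_periods}
Suppose that the derivations \(\partial\) which kill the residues of \(f\) and satisfy \(\nabla_\partial f=0\) form a subspace of codimension less than \(2g\) in \(\Der\). Then \(\Res f=0\) in \(\CH_0(C)_\C\).
\end{proposition}
\begin{proof}
Let \(P\) be the set of poles of \(f\). Let \(R\subset\Div(C)\) be the space of degree \(0\) divisors supported on \(P\), and let \(R_0\subset R\) consist of those which vanish in \(\CH_0(C)\). Assume for a contradiction that \(\Res f\notin R_{0,\C}\).

We spread out \((C,P,f)\) over a smooth irreducible \(\overline\Q\)-variety \(B\) with \(\overline\Q(B)\subset\C\), so that the points of \(P\) become disjoint sections. The curve \(C\) is the fiber at a point \(b_0\in B(\C)\) lying over the generic point, and \(\Der\) surjects onto \(T_{B,b_0}\). The groups \(H^1(C_b\setminus P,\Z)\) form an admissible variation \(\bL\), with
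\[0\to H^1(C_b,\Q)\to\bL_{b,\Q}\to R(-1)\to0.\]
The form \(f\) defines an algebraic section \([f]\) of the associated flat bundle. Its covariant derivative is defined over \(\overline\Q\) and has rank \(\rho<2g\) at \(b_0\). After shrinking \(B\), we may assume that this rank is \(\rho\) everywhere, that \(B\to\cM_g\) is smooth, and that \(\Res f_b\notin R_{0,\C}\) for all \(b\). We now work over \(\C\). Passing to a finite \'etale cover, we may assume that the Zariski closure \(G\) of the monodromy is connected. Choose a Hodge generic point \(b\) and set \(H\coloneqq H^1(C_b,\Q)\).

We first show that the orbit of \([f_b]\) under \(G_\C\) has dimension at least \(2g\). As \(B\) dominates \(\cM_g\), the group \(G\) surjects onto \(\Symp(H)\). The kernel \(U\) is an \(\Symp(H)\)-stable subspace of \(\Hom(R,H)\). Since \(H\) is absolutely irreducible, \(U=\Hom(R/R_1,H)\) for a subspace \(R_1\subset R\). For \(D\in R_1\), the group \(G\) acts on the preimage of \(\Q D\) in \(\bL_{b,\Q}\) through the reductive group \(\Symp(H)\). So \(D\) has a unique invariant lift. By the theorem of the fixed part \cite{SZ}, the corresponding extension of mixed Hodge structures splits on every fiber. Its class is the Abel--Jacobi class of \(D\) (see \cite{Car}), so \(D\in R_0\). Thus \(\Res f_b\notin R_{1,\C}\), and \(U_\C\cdot[f_b]=[f_b]+H_\C\), as wanted.

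Let \(X\subset\Omega\) be the set of isomorphisms sending \([f_{b'}]\) to \([f_b]\). Its nonempty fibers over \(B\) are torsors under the stabilizer of \([f_b]\), so
\[\dim X\leq\dim B+\dim G-2g.\]
In a flat trivialization near \(b\), the section \([f]\) is a holomorphic map of constant rank \(\rho\). Its fiber through \(b\) is a germ of submanifold \(\Lambda\subset B\) of codimension \(\rho\), which lifts to \(X\cap\mathcal F\). Since \(\rho<2g\), statement (B) shows that the Zariski closure \(Y\) of \(\Lambda\) has algebraic monodromy group strictly smaller than \(G\).

On the other hand, let \(G'\subset G\) be the algebraic monodromy group of a resolution of \(Y\), based at a point above \(b\). This point is Hodge generic on the resolution, because \(b\) is Hodge generic on \(B\). By (A), \(G'\) is normal in \(G\). As \(\rho<2g\leq3g-3\), the map \(Y\to\cM_g\) is not constant. By the Torelli theorem and the theorem of the fixed part, the image of \(G'\) in \(\Symp(H)\) is nontrivial. Being connected and normal, it is all of \(\Symp(H)\). Finally, \(G'\) contains the commutator subgroup \([G',U]\), which is \(U\) because \(\Symp(H)\) has no coinvariants on \(U\). Hence \(G'=G\), a contradiction.
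\end{proof}

\subsection{Recovering the support from \texorpdfstring{\(\delta_ZE\)}{the invariant}}
Let \(E\) be as in Theorem \ref{thm_support}. We may assume that \(s\) is exactly the rank of \(\delta_ZE\) for general \(Z\in C^d\). Trivialize \(K_C\) on a dense open set disjoint from \(E\). For \(q\) in this open set, define \(\ev(q),u(q)\in V^*\) by
\[\ev(q)(\omega)=\omega(q),\qquad u(q)(\omega)=Q_E(\omega)(q).\]
Both depend algebraically on \(q\). Let \(W_0\subset V^*\) be the space of linear forms \(\omega\mapsto\langle\partial,Q_E(\omega)\rangle\), for \(\partial\in\Der_0\).

\begin{lemma}\label{lem_W}
There is a subspace \(W\subset V^*\) of dimension \(s\), containing \(W_0\), such that \(u(q)\in W+\C\ev(q)\) for general \(q\).
\end{lemma}
\begin{proof}
Let \(\Pi(q)\subset V^*/W_0\) be the span of the images of \(\ev(q)\) and \(u(q)\). Set \(w\coloneqq\dim W_0\) and, for general points \(q_i\),
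\[r_j\coloneqq w+\dim\big(\Pi(q_1)+\dots+\Pi(q_j)\big).\]
For \(Z=q_1+\dots+q_d\), the kernel of \(\delta_ZE\) is the annihilator in \(V\) of \(W_0\), the \(\ev(q_i)\) and the \(u(q_i)\). Since \(\dim V_Z=g-d\), we get \(r_d=d+s<g\).

The increments \(r_{j+1}-r_j\) are nonincreasing and at most \(2\). They are at least \(1\) for \(j<d\), because the \(\ev(q)\) span \(V^*\). If \(t\) of these \(d\) increments equal \(2\), then \(s=w+t\). In particular \(t<d\), and
\[r_t=w+2t,\qquad r_{t+1}=w+2t+1<g.\]
If \(t=0\), then \(\Pi(q)\) is spanned by the image of \(\ev(q)\), and we take \(W=W_0\).

Suppose that \(t\geq1\), and let \(q_0,\dots,q_t\) be general. The \(\Pi(q_i)\) are planes, any \(t\) of them are in direct sum, and their sum has dimension \(2t+1\). Up to a scalar there is thus a unique nontrivial relation
\begin{equation}\label{eq_relation}
v_0+\dots+v_t=0,\qquad v_i\in\Pi(q_i),
\end{equation}
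and all the \(v_i\) are nonzero. The line \(\C v_0\) is a rational function of \((q_0,\dots,q_t)\). We claim that it only depends on \(q_0\). If it depended on \(q_1\), say, then replacing \(q_1\) by a general point \(q_1'\) would give a second line in \(\Pi(q_0)\), and hence
\[\Pi(q_0)\subset\Pi(q_1')+\Pi(q_1)+\dots+\Pi(q_t).\]
The right-hand side is independent of \(q_0\), and it is a proper subspace of \(V^*/W_0\) because \(r_{t+1}<g\). This is impossible, since the \(\ev(q_0)\) span \(V^*\).

By symmetry, \(\C v_i=\ell(q_i)\) for a single family of lines \(\ell(q)\subset\Pi(q)\). Fix general \(q_1,\dots,q_t\), and let \(W\) be the preimage in \(V^*\) of \(\ell(q_1)\oplus\dots\oplus\ell(q_t)\). It has dimension \(s\), and \(\ell(q)\subset W/W_0\) for general \(q\) by \eqref{eq_relation}. As \(\ev(q)\notin W\) for general \(q\), the plane \(\Pi(q)\) is spanned by \(\ell(q)\) and the image of \(\ev(q)\).
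\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_support}]
Let \(V'\subset V\) be the annihilator of \(W\), of codimension \(s\). By Lemma \ref{lem_W}, the form \(u(q)\) is a multiple of \(\ev(q)\) on \(V'\), for general \(q\). Hence the meromorphic \(1\)-form \(f\coloneqq Q_E(\omega)/\omega\) does not depend on the nonzero element \(\omega\in V'\). We have
\begin{equation}\label{eq_f}
f\omega=Q_E(\omega)\in\cQ\quad\text{and}\quad\langle\partial,f\omega\rangle=0\qquad\text{for all }\omega\in V',\ \partial\in\Der.
\end{equation}
The second equality holds on \(T\) by the definition of \(Q_\alpha\), and on \(\Der_0\) because \(W_0\subset W\).

The hypotheses give \(2s+2\leq g\), that is, \(s+1\leq N\). By \eqref{eq_gonality}, the set \(S\) of base points of \(V'\) therefore has at most \(s\) elements. For \(p\notin S\), choose \(\omega\in V'\) with \(\omega(p)\neq0\). Then \eqref{eq_f} shows that \(f\) has at most a simple pole at \(p\), whose residue is the coefficient of \(p\) in \(E\). So the divisor
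\[E'\coloneqq E-\Res f\]
is supported on \(S\).

The derivations which kill the coefficients of \(E\) and of \(E'\) form a subspace of codimension at most \(\tau+s\), and they kill the residues of \(f\). For such a derivation, \(\nabla_\partial f\) is orthogonal to \(V'\), by Lemma \ref{lem_cup} and \eqref{eq_f}. It therefore lies in a fixed subspace of \(H^1(C,\C)\) of dimension \(g+s\). Since
\[(\tau+s)+(g+s)<2g,\]
Proposition \ref{prop_periods} applies, and \(E=E'\) in \(\CH_0(C)_\C\).
\end{proof}

\section{The invariant of a product \texorpdfstring{\(e_1\times\dots\times e_n\)}{}}\label{sec_product}
We use Rado's linear version of the marriage theorem \cite{Rad}. Given finite-dimensional subspaces \(A_1,\dots,A_n\) of a vector space, there exist linearly independent vectors \(a_i\in A_i\) if and only if \(\dim\sum_{i\in J}A_i\geq|J|\) for all \(J\subset\{1,\dots,n\}\).

\begin{proof}[Proof of Theorem \ref{thm_hall}]
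We saw in the introduction that the condition is sufficient. Conversely, suppose that the product vanishes, and choose representatives \(E_i\in\Div(C)\) of the \(e_i\). For \(Z\) in a dense open subset of \(C^N\), the numbers \(\dim\sum_{i\in J}\im\delta_ZE_i\) are constant. By Proposition \ref{prop_mumford},
\[\delta_ZE_1(\omega_1)\wedge\dots\wedge\delta_ZE_n(\omega_n)=0\qquad\text{for all }\omega_1,\dots,\omega_n\in V_Z.\]
Rado's theorem gives a set \(J\) such that, for general \(Z\),
\begin{equation}\label{eq_rado}
\dim\sum_{i\in J}\im\delta_ZE_i<|J|\leq n\leq N.
\end{equation}
For \(i\in J\), apply Theorem \ref{thm_support} with \(d=N\), \(s=N-1\) and \(\tau=0\). We obtain a representative \(E_i'\in\Div(C)_\C\) of \(e_i\) supported on fewer than \(N\) points. Let \(S\) be the union of these supports, and take \(Z\) general and adapted to \(S\). By Proposition \ref{prop_mumford} and \eqref{eq_image}, the space in \eqref{eq_rado} is \(L_S\). Its dimension is at least \(\min(|S|,N)\), so \(|S|<|J|\). Finally, for \(i\in J\) we have \(e_i\in\langle S\rangle_\C\cap\CH_0(C)=\langle S\rangle\).
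\end{proof}

\section{Lifting relations to cycles}\label{sec_lift}
It remains to prove Theorem \ref{thm_lift}. Its hypothesis reads \(N\geq mn+2m\). We will split \(M\) into a part supported on few points and a part whose invariants are as independent as possible.

Fix divisors representing a basis of \(M\). We use them to define \(\delta_Ze\) for \(e\in M_\C\), for all \(Z\) in the open set \(U\subset C^N\) of reduced divisors disjoint from their supports. Let \(\Sigma\) be the union of the supports of all \(E\in\Div(C)\) with \([E]\in M\) and \(|\Supp E|<N\). It is countable, by Lemma \ref{lem_unique}.

\begin{lemma}\label{lem_uniform}
There exists \(Z\in U\), adapted to \(\Sigma\), such that every \(e\in M_\C\) with \(\rk\delta_Ze<mn\) has a representative supported on fewer than \(N\) points of \(\Sigma\).
\end{lemma}
\begin{proof}
Consider the closed subset
\[X\coloneqq\{([e],Z)\in\proj(M_\C)\times U\mid\rk\delta_Ze<mn\}.\]
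By Lemma \ref{lem_adapted}, we can choose \(Z\) adapted to \(\Sigma\) and outside the images of those components of \(X\) which do not dominate \(U\). Let \(([e],Z)\in X\). This point lies on a component of dimension at least \(N\), so the fiber of \(X\) over \([e]\) has dimension at least \(d\coloneqq N-m+1\). This fiber therefore dominates \(C^d\) under some coordinate projection.

Thus a general \(Z'\in C^d\) is contained in a divisor \(Z''\in U\) with \(\rk\delta_{Z''}e<mn\). The space \(V_{Z''}\) has codimension \(m-1\) in \(V_{Z'}\), and on it \(\delta_{Z'}e\) factors through \(\delta_{Z''}e\). Hence
\[\rk\delta_{Z'}e\leq s\coloneqq mn+m-2.\]
Our representative of \(e\) has \(\tau\leq m\). The inequality \(N\geq mn+2m\) gives \(s<d\leq N\), hence \(s+d<g\), and it also gives \(2s+m<g\). By Theorem \ref{thm_support}, \(e\in\langle S\rangle_\C\) for a set \(S\) with \(|S|<N\). Then \(e\in(M\cap\langle S\rangle)_\C\), and every class in \(M\cap\langle S\rangle\) is supported on \(S\cap\Sigma\), by the definition of \(\Sigma\).
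\end{proof}

We fix such a \(Z\). For a finite set \(S\subset\Sigma\), a rational subspace \(F\subset M\) and \(\underline\omega=(\omega_1,\dots,\omega_n)\in V_Z^n\), consider the linear map
\[\Phi_{S,F}(\underline\omega)\colon F_\C^n\to I_Z/L_S,\qquad(e_1,\dots,e_n)\mapsto\sum_j\delta_Ze_j(\omega_j).\]
We write \(M_S\coloneqq M\cap\langle S\rangle\).

\begin{lemma}\label{lem_split}
There are a set \(S\subset\Sigma\) with \(|S|\leq mn\) and a decomposition \(M=M_S\oplus F\) such that \(\Phi_{S,F}(\underline\omega)\) is injective for general \(\underline\omega\).
\end{lemma}
\begin{proof}
There are countably many pairs \((S,F)\), so we can choose \(\underline\omega^0\) at which every \(\Phi_{S,F}\) attains its maximal rank. Among the sets \(S\subset\Sigma\) satisfying
\begin{equation}\label{eq_budget}
|S|\leq n\dim M_S,
\end{equation}
which include the empty set, choose one with \(\dim M_S\) maximal. Let \(F\) be a complement of \(M_S\), and suppose that \(\Phi_{S,F}(\underline\omega^0)\) is not injective.

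Let \(F'\subset F\) be a minimal rational subspace such that \(\Phi_{S,F'}(\underline\omega^0)\) is not injective, and put \(r\coloneqq\dim F'\geq1\). Let \(A\subset I_Z\) be the preimage of the image of this map. Then
\begin{equation}\label{eq_A}
\dim A<|S|+nr\leq mn<N.
\end{equation}
In a linear space of linear maps, every member sends the kernel of a member of maximal rank into its image. As \(\Phi_{S,F'}\) is linear in \(\underline\omega\), we can apply this to the tuples \(\underline\omega\) with only one nonzero entry. We find that every \((e_1,\dots,e_n)\in\Ker\Phi_{S,F'}(\underline\omega^0)\) satisfies
\[\im\delta_Ze_j\subset A\qquad\text{for all }j.\]

Let \(S'\coloneqq\{p\in\Sigma\mid L_p\subset A\}\). This set contains \(S\). Since \(Z\) is adapted to \(\Sigma\) and \(\dim A<N\), we have \(|S'|\leq\dim A\). By \eqref{eq_A}, Lemma \ref{lem_uniform} and \eqref{eq_image}, each \(e_j\) lies in \(\langle S'\rangle_\C\), hence in \((F'\cap\langle S'\rangle)_\C\). The minimality of \(F'\) now gives \(F'\subset\langle S'\rangle\). Therefore \(\dim M_{S'}\geq\dim M_S+r\), while \(|S'|<|S|+nr\). So \(S'\) satisfies \eqref{eq_budget}, contradicting the choice of \(S\).
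\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lift}]
Let \(S\) and \(F\) be as in Lemma \ref{lem_split}, and let \(b_1,\dots,b_k\) be a basis of \(F\). By Lemma \ref{lem_unique}, the set \(\mathcal B\coloneqq S\cup\{b_1,\dots,b_k\}\) is a basis of \(\langle S\rangle\oplus F\), and this space contains \(M\). Define \(\sigma\) on it by sending each \(p\in S\) to the divisor \(p\), and each \(b_i\) to its fixed representative. All these divisors are disjoint from \(Z\).

If \(\sigma^{\otimes n}(t)\) is supported on the diagonals, then \(t\) clearly vanishes in \(\CH_0(\Conf_n(C))\). Conversely, suppose that \(t\) vanishes there, and write
\[t=\sum_{w\in\mathcal B^n}t_w\,w_1\otimes\dots\otimes w_n.\]
Call a word \(w\) \emph{simple} if no point of \(S\) occurs twice in it. The other words give cycles on the diagonals, so it suffices to prove that \(t_w=0\) for every simple word. By Proposition \ref{prop_mumford},
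\begin{equation}\label{eq_words}
\sum_{w\text{ simple}}t_w\,\delta_Zw_1(\omega_1)\wedge\dots\wedge\delta_Zw_n(\omega_n)=0\qquad\text{for all }\underline\omega\in V_Z^n.
\end{equation}

Trivialize \(K_C\) at the points of \(S\), so that \(\delta_Zp(\omega)=\omega(p)\,l_p\) for a generator \(l_p\) of \(L_p\). For general \(\underline\omega\), the vectors
\[l_p\quad(p\in S),\qquad\delta_Zb_i(\omega_j)\quad(1\leq i\leq k,\ 1\leq j\leq n)\]
are linearly independent, by (b) and Lemma \ref{lem_split}. Say that two simple words are equivalent if they have the same letters \(b_i\) in the same positions and involve the same points of \(S\). Each term of \eqref{eq_words} is a multiple of a wedge product of the above vectors, and inequivalent words involve different sets of vectors. For each equivalence class \(\mathcal W\) we thus obtain
\[\sum_{w\in\mathcal W}\pm\,t_w\prod_{j\,:\,w_j\in S}\omega_j(w_j)=0\]
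for general \(\underline\omega\), and hence for all \(\underline\omega\). By (a), the values \(\omega_j(p)\), for \(1\leq j\leq n\) and \(p\in S\), can be prescribed arbitrarily. Distinct words of \(\mathcal W\) give distinct monomials in these values. Hence all the \(t_w\) vanish.
\end{proof}

\end{document}
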